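\documentclass[a4paper,10pt,notitlepage]{article}

\usepackage[text={16.5cm, 21.9cm},centering]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand*{\half}{\tfrac12}
\newcommand*{\Iu}{\mathrm{i}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\UH}{\mathbb{H}}
\newcommand*{\cF}{\mathcal{F}}
\newcommand*{\cJ}{\mathcal{J}}
\newcommand*{\cK}{\mathcal{K}}
\newcommand*{\cP}{\mathcal{P}}
\newcommand*{\cX}{\mathcal{X}}
\newcommand*{\cH}{\mathcal{H}}
\newcommand*{\cW}{\mathcal{W}}
\newcommand*{\sX}{\mathsf{X}}
\newcommand*{\sH}{\mathsf{H}}
\newcommand*{\sA}{\mathsf{A}}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The concentration problem of tensor and spinor fields within a
spherical cap: a complete set of commuting differential operators\\ in every
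dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Jahn and Bokor found a differential operator that commutes with the
  concentration operator of tangential vector fields on a cap of the
  two-sphere. We extend their result to every homogeneous vector bundle over
  $S^n$, $n\ge2$. We construct $\lceil n/2\rceil$ differential operators of
  order at most two that commute with each other and with the concentration
  operator. Their joint spectrum is simple up to rotational symmetry, and
  their eigenvalue problem separates into scalar tridiagonal ones. We then
  prove that the concentration decreases strictly in each oscillation index,
  with an explicit bound that is uniform in the size of the cap, and we
  determine the best concentrated fields of every spin.
\end{abstract}

\vspace{1em}

\noindent \textbf{Keywords:} concentration problem, spherical cap, commuting
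differential operator, homogeneous vector bundle, separation of variables,
eigenvalue ordering

\noindent \textbf{Mathematics Subject Classification:} 33C55, 33C80, 42C10,
43A85, 47B36

\section{Introduction}

A non-zero field built from finitely many spherical harmonics cannot vanish
outside a cap, but one can ask how much of its energy the cap may contain. The
stationary points of this energy ratio are the \emph{Slepian functions}. They
are the eigenfunctions of a \emph{concentration operator} whose eigenvalues
cluster at zero and one, so they are hard to compute from that operator. On the
real line, Slepian and Pollak~\cite{SP} obtained them instead from a commuting
second-order differential operator with a simple spectrum. They also showed
that the two spectra are ordered in opposite ways, which tells us which
eigenfunction solves the original problem. Commuting operators were later found
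for polynomials on an interval~\cite{GS} and for scalar functions on a
spherical cap~\cite{GLP}; see~\cite{SDW} for their use in geophysics.

Jahn and Bokor~\cite{JB} constructed such an operator for tangential vector
fields on a cap of $S^2$. They also stated, without proof, that its eigenvalues
are ordered oppositely to the concentrations. Michel, Plattner and
Seibert~\cite{MPS} extended the construction to tensors of any rank on $S^2$.
Both papers rely on the fact that tensor bundles over $S^2$ split into line
bundles.

In higher dimensions the components of a field remain coupled. Gr\"unbaum,
Pacharoni and Zurri\'an~\cite{GPZ1,GPZ2,GPZ3} solved a $2\times2$ matrix
problem that corresponds to one symmetry class of $p$-forms on $S^n$. They
found second-order commuting operators whose matrices have a simple spectrum,
and a sufficient condition for a general matrix weight to admit a commuting
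operator. Further matrix weights are studied in~\cite{Eij}, and commuting
operators of possibly higher order are obtained from Darboux transformations
in~\cite{CGYZ}. We know of no earlier construction of second-order operators
for arbitrary spin and dimension.

In this paper we treat all homogeneous vector bundles over $S^n$, which include
all tensor and spinor bundles, for every cap and every bandlimit.
Theorem~\ref{thm:comm} gives $\lceil n/2\rceil$ commuting differential
operators of order at most two; for vector fields on $S^2$ it reduces to the
result of~\cite{JB}. Theorem~\ref{thm:sep} shows that these operators determine
a complete set of Slepian functions, whose expansion coefficients are products
of solutions of scalar three-term recurrences. Theorem~\ref{thm:order} proves
the reversed ordering in this generality and identifies the maximizers.

Several ingredients are classical. Our tridiagonal matrices have the
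anticommutator form of Perline~\cite{Per}, also known as an algebraic Heun
operator~\cite{GVZ}. We combine them by St\"ackel's device and index their
eigenvectors as in multiparameter spectral theory~\cite{Atk}. The proof of
Theorem~\ref{thm:order} uses pairs of polynomial solutions of a difference
equation, in the manner of Baxter~\cite{Bax}; the related Bethe ansatz was
applied to time and band limiting in~\cite{BCV}. All proofs are collected in
the Appendix.

\section{Preliminaries: harmonics of arbitrary spin}

We first recall the harmonic expansion of a field and the recurrence relation
of the harmonics. We then put the recurrence into a separated form and derive
two families of differential operators from it.

\subsection{Harmonic expansion and bandlimited fields}

Let $n\ge2$, $r=\lceil n/2\rceil$ and $r'=\lfloor n/2\rfloor$. Write
$S^n=G/G_0$, where $G=\Spin(n+1)$ and $G_0=\Spin(n)$ fixes the north pole. For
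$v\in\R^{n+1}$ let $x_v$ be the linear function $\langle v,\cdot\rangle$ on
$S^n$. When $v$ is the north pole we write simply $x$; this is the cosine of
the colatitude.

Every homogeneous Hermitian vector bundle is an orthogonal sum of irreducible
ones, and the concentration problem splits accordingly. We therefore fix an
irreducible representation $W_\mu$ of $G_0$ with highest weight
$\mu=(\mu_1,\dots,\mu_{r'})$, and call the sections of $G\times_{G_0}W_\mu$
\emph{fields}. For a highest weight $\lambda=(\lambda_1,\dots,\lambda_r)$ of
$G$, write $\lambda\succ\mu$ if all $\lambda_i-\mu_j$ are integers and
\begin{align*}
  &\lambda_1\ge\mu_1\ge\lambda_2\ge\dots\ge\lambda_r\ge|\mu_r| && (n=2r),\\
  &\lambda_1\ge\mu_1\ge\lambda_2\ge\dots\ge\mu_{r-1}\ge|\lambda_r| && (n=2r-1).
\end{align*}
By the branching rule and Frobenius reciprocity, the square-integrable fields
form the orthogonal sum of the irreducible $G$-modules $\cF_\lambda$,
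$\lambda\succ\mu$, each occurring once. Let $\Pi_\lambda$ be the projection
onto $\cF_\lambda$ and $\cF$ the algebraic sum of these spaces. For
$L\in\mu_1+\Z$, $L\ge|\mu_1|$, the space of \emph{bandlimited} fields is
\begin{equation}
  S_L=\bigoplus_{\lambda\succ\mu,\ \lambda_1\le L}\cF_\lambda .
\end{equation}
We use the shifted weights $l_i=\lambda_i+\frac{n+1}2-i$ and
$\bar\mu_j=\mu_j+\frac n2-j$. The Casimir operator
$\Lambda=\sum_\lambda(l_1^2+\dots+l_r^2)\Pi_\lambda$ differs from the
connection Laplacian $\nabla^*\nabla$ by a constant. Hence
\begin{equation}\label{eq:casimir}
  [[\Lambda,x],x]=-2|\nabla x|^2=-2(1-x^2).
\end{equation}

\subsection{Blocks and the recurrence relation}

The role of the azimuthal order on $S^2$ is played by a highest weight $\nu$ of
$G_0$. We call the multiplicity space of $W_\nu$ in the space of fields the
\emph{block} $\nu$. Every $G_0$-invariant operator acts on it. It has an
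orthonormal basis $e_l$ indexed by the $\lambda$ with $\lambda\succ\mu$ and
$\lambda\succ\nu$. For $j\le r'$ put
\[
  M_j=\max(|\bar\mu_j|,|\bar\nu_j|),\qquad \delta_j=\bar\mu_j\bar\nu_j/M_j
  \quad(\delta_j=0\text{ if }M_j=0).
\]
Thus $\delta_j=\min(\bar\mu_j,\bar\nu_j)$ for $j<r$. In a non-zero block the
index $l$ runs through $I_1\times\dots\times I_r$, where
\[
  I_i=\{M_i+\half,\ M_i+\tfrac32,\ \dots,\ \delta_{i-1}-\half\},\qquad
  \delta_0=\infty,
\]
except that $I_r=\{-\delta_{r-1}+\half,\dots,\delta_{r-1}-\half\}$ for odd $n$.
In particular $l_1^2>\dots>l_r^2$, so that
\[
  V(l)=\prod_{i<j}(l_i^2-l_j^2)>0,\qquad
  D_i(l)=\prod_{j\ne i}(l_i^2-l_j^2)\ \text{ has the sign }\
  \epsilon_i=(-1)^{i-1}.
\]

Let $\mathbf e_i$ be the $i$th unit vector of $\Z^r$. With suitable phases of
the basis vectors, multiplication by $x$ is given by
\begin{equation}\label{eq:GT}
  x\,e_l=\sum_{i=1}^r\sum_\pm
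  \frac{\alpha(l_i\pm\half)}{\sqrt{D_i(l)D_i(l\pm\mathbf e_i)}}\,
  e_{l\pm\mathbf e_i}+\frac{b}{\prod_i(l_i^2-\frac14)}\,e_l ,
\end{equation}
where $b=\prod_jM_j\delta_j$ for even $n$, $b=0$ for odd $n$, and
\begin{equation}
  \alpha(t)^2=\prod_{j=1}^{r'}(t^2-M_j^2)(t^2-\delta_j^2)\times
  \begin{cases}
    1/\bigl(t^2(4t^2-1)\bigr)&\text{if $n$ is even,}\\
    1/4&\text{if $n$ is odd.}
  \end{cases}
\end{equation}
Terms that leave the index set are omitted, and so are terms with the factor
$b$ when $b=0$. All remaining values of $\alpha$ are positive.

Relation~\eqref{eq:GT} is the Gelfand--Tsetlin formula for a translation
generator of the motion group of $\R^{n+1}$, in its representation on fields
over the unit sphere~\cite{Cha}, \cite[Ch.~18]{VK}. It is the contraction of
the formula of~\cite{GT} for $\mathfrak{so}(n+2)$. The sign of $b$ reflects our
use of one labelling for $\mu$ and $\nu$: for $\nu=\mu$ the diagonal entry is
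the integral of a positive definite function on $G$, hence non-negative.

\subsection{Separated form and two families of differential operators}

We represent a vector $\sum_lV(l)^{1/2}\psi(l)e_l$ of a block by the function
$\psi$, so that the inner product has weight $V$. Let
\[
  \pi_i(z)=\prod_{j\ne i}\frac{z-l_j^2}{l_i^2-l_j^2},\qquad z\in\R,
\]
act by multiplication. The following is a discrete form of St\"ackel's
construction.

\begin{lemma}\label{lem:st}
  Let $\sA_i$ be a real symmetric tridiagonal matrix acting in the variable
  $l_i$ alone, $1\le i\le r$. Then the operators $A(z)=\sum_i\pi_i(z)\sA_i$ are
  symmetric and commute with each other. For a polynomial $p$ of degree less
  than $r$, we have $A(z)\psi=p(z)\psi$ for all $z$ if and only if
  $\sA_i\psi=p(l_i^2)\psi$ for all $i$.
\end{lemma}

The matrices that belong to~\eqref{eq:GT} act on functions $q$ on $I_i$ by
\begin{equation}\label{eq:Xi}
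  (\sX_iq)(y)=\epsilon_i\bigl[\alpha(y+\half)q(y+1)+\alpha(y-\half)q(y-1)\bigr]
  +\frac{\epsilon_rb}{y^2-\frac14}\,q(y).
\end{equation}

Next we define two operators on $\cF$ without reference to a block. Put
$B_\lambda(z)=\prod_i(z-l_i^2)$ and
\begin{equation}\label{eq:BX}
  B(z)=\sum_\lambda B_\lambda(z)\Pi_\lambda,\qquad
  X(z)=\sum_{\lambda,\lambda'}\beta_{\lambda\lambda'}(z)\,
  \Pi_{\lambda'}\,x\,\Pi_\lambda .
\end{equation}
By~\eqref{eq:GT}, only $\lambda'=\lambda$ and $\lambda'=\lambda\pm\mathbf e_i$
contribute, and for these we set
\[
  \beta_{\lambda,\lambda\pm\mathbf e_i}(z)=\prod_{j\ne i}(z-l_j^2),\qquad
  \beta_{\lambda\lambda}(z)=\frac{B_\lambda(z)-B_\lambda(\frac14)}{z-\frac14}.
\]
Thus $B(z)=z^r-\Lambda z^{r-1}+\cdots$ and $X(z)=xz^{r-1}+\cdots$.

\begin{lemma}\label{lem:diff}
  On every block, $X(z)=\sum_i\pi_i(z)\sX_i$, and $[X(z),x]=0$. Moreover,
  $X(z)$ and $B(z)$ are symmetric differential operators on $S^n$ with smooth
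  coefficients, of order at most one and two, respectively.
\end{lemma}

The two lemmas are proven in~\ref{app:st} and~\ref{app:diff}. The assertion on
$B(z)$ is closely related to Branson's spectral formulae for second-order
invariant operators~\cite{Bra}, although our proof does not use them.

\section{The concentration problem within a cap of the
\texorpdfstring{$n$}{n}-sphere}

\subsection{Formulation of the problem}

Let $0<\Theta<\pi$, $c=\cos\Theta$ and $C=\{x\ge c\}$. We seek
\begin{equation}\label{eq:problem}
  \max_{0\ne\varphi\in S_L}\
  \frac{\int_C|\varphi|^2}{\int_{S^n}|\varphi|^2}.
\end{equation}
The quotient is the Rayleigh quotient of the concentration operator $\cK$ on
$S_L$, defined by
$\langle\cK\varphi,\varphi'\rangle=\int_C\langle\varphi,\varphi'\rangle$.
Bandlimited fields are real analytic, so all eigenvalues $\eta$ of $\cK$ lie in
$(0,1)$. Put
\[
  l_0=L+\frac{n-1}2,\qquad \kappa=(l_0+\half)^2+\tfrac14,\qquad
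  \hat I_1=I_1\cap(0,l_0],\qquad \hat I_i=I_i\quad(i\ge2).
\]
The bandlimited part of a block consists of the functions on
$\hat I_1\times\dots\times\hat I_r$. We call $\nu$ \emph{admissible} if this
part is non-zero. The operator $\cK$ is $G_0$-invariant, so it acts on each of
these parts separately.

\subsection{The commuting differential operators}

With braces denoting the anticommutator, we define
\begin{equation}\label{eq:J}
  \cJ(z)=(z-\kappa)X(z)-\half\{x-c,B(z)\}-cz^r=\sum_{a=1}^r\cJ_a\,z^{r-a}.
\end{equation}
The terms of degree $r$ in $z$ cancel.

\begin{theorem}\label{thm:comm}
  For all $n$, $\mu$, $L$ and $\Theta$, the operators $\cJ_1,\dots,\cJ_r$ are
  symmetric, $G_0$-invariant differential operators of order at most two, and
  $\cJ_1$ has the principal part of $(x-c)\nabla^*\nabla$. They preserve $S_L$
  and commute with each other and with $\cK$. On every block,
  \begin{equation}\label{eq:H}
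    \cJ(z)=\sum_{i=1}^r\pi_i(z)\sH_i,\qquad
    \sH_i=\half\{\sX_i,\,l_i^2-\kappa\}-c\,l_i^{2r}.
  \end{equation}
\end{theorem}

The proof is in~\ref{app:comm}. The matrices $\sH_i$ are symmetric and
tridiagonal, with entries
\begin{equation}\label{eq:entries}
  (\sH_i)_{yy}=\epsilon_rb\,\frac{y^2-\kappa}{y^2-\frac14}-cy^{2r},\qquad
  (\sH_i)_{y,y+1}=\epsilon_i\,\alpha(y+\half)
  \bigl[(y+\half)^2-(l_0+\half)^2\bigr].
\end{equation}

For $n=2$, $\mu=1$ and $\nu=m$, the restriction of $\sH_1+c/4$ to $\hat I_1$ is
exactly the matrix $\mathsf J_m$ of~\cite{JB}. As a second example, take vector
fields on $S^n$, $n\ge3$, viewed as one-forms, and put
$h_\pm=(n-2\pm1)^2/4$. On exact forms $l_1^2=dd^*+h_+$ and $l_2^2=h_-$, while
on coexact forms $l_1^2=d^*d+h_-$ and $l_2^2=h_+$. Up to a factor and an
additive constant, $\cJ(\kappa)$ is therefore
\[
  \bigl\{x-c,\ (\kappa-h_-)\,dd^*+(\kappa-h_+)\,d^*d
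  -(\kappa-h_+)(\kappa-h_-)\bigr\}.
\]

\subsection{Reduction to scalar eigenvalue problems}

Commuting operators yield the Slepian functions once their spectrum is known to
be simple. This holds for our family without exception. Sign changes of a
sequence are counted after deleting its zeros.

\begin{theorem}\label{thm:sep}
  Let $\nu$ be admissible. On the bandlimited part of the block $\nu$, the
  joint eigenspaces of $\cJ_1,\dots,\cJ_r$ are one-dimensional. They correspond
  bijectively to the integer vectors $k=(k_1,\dots,k_r)$ with
  $0\le k_i<\#\hat I_i$. The eigenvector with index $k$ is
  \begin{equation}\label{eq:product}
    \psi_{\nu,k}(l)=q_1(l_1)\cdots q_r(l_r),\qquad
    \sH_iq_i=p_{\nu,k}(l_i^2)\,q_i\quad\text{on }\hat I_i,
  \end{equation}
  where $p_{\nu,k}(z)$ is its eigenvalue for $\cJ(z)$ and $q_i$ has exactly
  $k_i$ sign changes.
\end{theorem}

See~\ref{app:sep} for the proof. It follows that every $\psi_{\nu,k}$ is an
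eigenvector of $\cK$. It gives $\dim W_\nu$ Slepian functions, and together
these form an orthogonal basis of $S_L$. It also follows that a generic real
linear combination of the $\cJ_a$ is a \emph{single} second-order operator with
a simple spectrum on the bandlimited part of every block.

\subsection{The eigenvalue spectrum and the best concentrated fields}

It remains to decide which $\psi_{\nu,k}$ solves~\eqref{eq:problem}. Let
$\chi_{\nu,k}$ and $\eta_{\nu,k}$ be its eigenvalues for $\cJ_1$ and $\cK$, and
let
\[
  \omega_{\nu,k}=\frac{\eta_{\nu,k}}{1-\eta_{\nu,k}}
\]
be the ratio of the energies inside and outside the cap. Put
$|\nu-\mu|=\sum_j|\nu_j-\mu_j|$ and
\[
  \varrho=\Bigl(\frac{2L+n+1}{2L+n-1}\Bigr)^2>1,\qquad
  \|k\|=\begin{cases}
    2(k_1+\dots+k_r)&\text{if $n$ is even,}\\
    2(k_1+\dots+k_{r-1})+k_r&\text{if $n$ is odd.}
  \end{cases}
\]

\begin{theorem}\label{thm:order}
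  For all $n$, $\mu$, $L$, $\Theta$ and every admissible $\nu$, the following
  hold.
  \begin{enumerate}
    \item[(a)] If $k_i\le k_i'$ for all $i$ and $k\ne k'$, then
      \[
        \chi_{\nu,k}<\chi_{\nu,k'}\qquad\text{and}\qquad
        \omega_{\nu,k}\ge\varrho^{\|k'\|-\|k\|}\,\omega_{\nu,k'} .
      \]
      In particular $\eta_{\nu,k}>\eta_{\nu,k'}$.
    \item[(b)] For every index $k$,
      \[
        \omega_{\mu,0}\ge\varrho^{|\nu-\mu|+\|k\|}\,\omega_{\nu,k}.
      \]
      Hence the largest eigenvalue of $\cK$ has multiplicity exactly
      $\dim W_\mu$. The maximizers of~\eqref{eq:problem} are the bandlimited
      fields of type $\nu=\mu$ on which $\cJ_1$ has its lowest eigenvalue for
      that type.
  \end{enumerate}
\end{theorem}

The proof occupies~\ref{app:max}--\ref{app:order}. We express $\omega_{\nu,k}$
as a limit of values of rational functions whose zeros and poles are real and
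can be located. A maximum principle then compares the arguments of two such
functions.

For tangential vector fields on $S^2$ we have $r=1$ and $\mu=\pm1$. Part~(a)
shows that the concentration eigenvalues of each order $m$ are distinct and
ordered oppositely to the eigenvalues of $\mathsf J_m$, as stated in~\cite{JB}.
Part~(b) shows that, in the notation of that paper, the optimal scalar
eigenfunction is always $G_{1,1}$.

\section{Concluding remarks}

The three features of the classical theory, namely a second-order commuting
operator, a simple spectrum and a reversed ordering, persist for fields of any
spin on a cap of any sphere. The splitting into line bundles used on $S^2$ is
replaced by a separation of variables in the harmonic indices.

For $n\ge3$, Theorem~\ref{thm:order}(a) orders only comparable indices, and we
do not claim that $\cK$ itself has a simple spectrum in each block. Nor do we
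claim that the constant $\varrho$ is optimal.

\appendix

\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:st}}\label{app:st}

\begin{proof}
The function $V\pi_i(z)$ does not depend on $l_i$, so each term
$\pi_i(z)\sA_i$ is symmetric. Write $A(z)=\sum_{a=0}^{r-1}z^aA_a$. By Lagrange
interpolation, $\sA_i=\sum_al_i^{2a}A_a$. The Vandermonde matrix $(l_i^{2a})$
is invertible at every $l$, which gives the last assertion. For $i\ne j$, the
matrix $\sA_i$ commutes with $l_j$ and with $\sA_j$. Therefore
\[
  \sum_{a,a'}l_i^{2a}l_j^{2a'}[A_a,A_{a'}]=[\sA_i,\sA_j]=0 .
\]
For $i=j$ the left-hand side vanishes by antisymmetry. Inverting the
Vandermonde matrix twice gives $[A_a,A_{a'}]=0$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:diff}}\label{app:diff}

\begin{proof}
Since $V(l\pm\mathbf e_i)/V(l)=D_i(l\pm\mathbf e_i)/D_i(l)$,
relation~\eqref{eq:GT} shows that $\psi(l\pm\mathbf e_i)$ enters $(x\psi)(l)$
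with the coefficient $\epsilon_i\alpha(l_i\pm\half)/D_i(l)$. So the
off-diagonal entries of $X(z)$ and $\sum_i\pi_i(z)\sX_i$ agree. The diagonal
entries vanish if $b=0$, and otherwise they agree by the interpolation identity
\[
  \sum_i\frac{\pi_i(z)}{l_i^2-\frac14}
  =\frac{1-B_\lambda(z)/B_\lambda(\frac14)}{z-\frac14}.
\]
As $x$ is the leading coefficient of $X(z)$, Lemma~\ref{lem:st} gives
$[X(z),x]=0$. Symmetry is clear from~\eqref{eq:BX}.

We use the standard criterion that a linear map $A$ on $\cF$ is a differential
operator of order at most $m$ if all its $(m+1)$-fold commutators with the
functions $x_v$ vanish. To see that it applies here, let $\varphi_a$ be an
orthonormal basis of one space $\cF_\lambda$. By Schur's lemma, after a common
rescaling, $\varphi=\sum_a\langle\varphi,\varphi_a\rangle\varphi_a$ holds
pointwise for every field $\varphi$. The coefficients are polynomials if
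$\varphi\in\cF$. For a polynomial $h$ on $\R^{n+1}$ we have
\[
  A(h\varphi_a)=\sum_{|\sigma|\le m}\frac{\partial^\sigma h}{\sigma!}\,
  A_\sigma\varphi_a,
\]
where the $A_\sigma$ are the iterated commutators of $A$ with the coordinates.
The right-hand side depends only on the restriction of $h$ to $S^n$, and it is
a differential expression in $h$ with smooth coefficients.

Define $X_v(z)$ by putting $x_v$ in place of $x$ in~\eqref{eq:BX}. It is linear
in $v$, and rotating $[X(z),x]=0$ gives $[X_v(z),x_v]=0$ for all $v$. Hence
$[[X_v(z),x_u],x_w]$ is antisymmetric in $(u,v)$. It is also symmetric in
$(u,w)$, and a trilinear map with both properties is zero. So $X(z)$ has order
at most one.

Comparing the components from $\cF_\lambda$ to $\cF_{\lambda'}$ gives
$[B(z),x]=-[\Lambda,X(z)]$. With~\eqref{eq:casimir} we obtain
\[
  [[[B(z),x],x],x]=-[[[\Lambda,x],x],X(z)]=2[1-x^2,X(z)]=0 .
\]
Since $B(z)$ is $G$-invariant, this holds with any $x_v$ in place of $x$. By
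polarization all triple commutators vanish, so $B(z)$ has order at most two.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:comm}}\label{app:comm}

\begin{proof}
The first sentence follows from Lemma~\ref{lem:diff}, because
$\cJ_1-\half\{x-c,\Lambda\}$ is a linear combination of coefficients of $X(z)$.
On a block we have $x=\sum_iD_i^{-1}\sX_i$, and hence
\[
  \sum_i\pi_i(z)\{\sX_i,z-l_i^2\}=\{x,B(z)\},\qquad
  \sum_i\pi_i(z)\,l_i^{2r}=z^r-B(z).
\]
Writing $l_i^2-\kappa=(z-\kappa)-(z-l_i^2)$, we obtain~\eqref{eq:H}. By
Lemma~\ref{lem:st} the $\cJ_a$ commute. By~\eqref{eq:entries},
$(\sH_1)_{l_0,l_0+1}=0$, so they preserve $S_L$.

Put $D=[B(z),x]$. This operator has order at most one, so $[D,x]$ commutes with
functions. For smooth $h$ we have $[B(z),h(x)]=\half\{h'(x),D\}$ and
$[X(z),h(x)]=h'(x)[X(z),x]=0$. Consequently
\[
  [\cJ(z),h(x)]=-\tfrac14\{x-c,\{h'(x),D\}\}=-\half\{(x-c)h'(x),D\}.
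\]
Take $h(x)=h_0((x-c)/\varepsilon)$, where $h_0$ is smooth, equal to $0$ on
$(-\infty,-1]$ and equal to $1$ on $[1,\infty)$. Then $(x-c)h'(x)$ is bounded
uniformly in $\varepsilon$ and supported in $|x-c|\le\varepsilon$. The matrix
elements of the commutator between smooth fields therefore tend to zero with
$\varepsilon$, which gives
\[
  \int_C\langle\cJ(z)\varphi,\varphi'\rangle
  =\int_C\langle\varphi,\cJ(z)\varphi'\rangle .
\]
For $\varphi,\varphi'\in S_L$ this says that $\cK\cJ(z)=\cJ(z)\cK$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sep}}\label{app:sep}

\begin{proof}
The commuting symmetric operators $\cJ(z)$ have a joint eigenbasis. Let $\psi$
be a joint eigenvector with eigenvalue $p(z)$. By Lemma~\ref{lem:st} it is
annihilated by each of the matrices
\[
  \sH_i[p]=\epsilon_i\bigl(\sH_i-p(l_i^2)\bigr)\quad\text{on }\hat I_i .
\]
By~\eqref{eq:entries}, these are tridiagonal with strictly negative entries
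next to the diagonal. Such a matrix has simple eigenvalues, and the eigenvector
of the $(j+1)$st smallest one has $j$ sign changes. Hence $\psi$ has the
form~\eqref{eq:product} and is determined by $p$ up to a factor. Moreover, $0$
is the $(k_i+1)$st eigenvalue of $\sH_i[p]$, where $k_i$ counts the sign
changes of $q_i$.

Suppose that $p$ and $p'$ give the same $k$. By the min--max principle, $p-p'$
cannot have one strict sign on $\{y^2:y\in\hat I_i\}$. So it has a zero in the
convex hull of each of these sets. The $r$ hulls are disjoint and
$\deg(p-p')<r$, whence $p=p'$. Thus $p\mapsto k$ is injective. It is bijective
because the number of indices equals the dimension.
\end{proof}

\subsection{A maximum principle for rational functions}\label{app:max}

Let $f$ be a non-constant real rational function with only real zeros and
poles, and let $g$ be a branch of $\log f$ on the upper half-plane $\UH$. Then
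$\xi(y)=\pi^{-1}\im g(y+\Iu0)$ is an integer-valued step function on $\R$. As
$y$ increases, it falls by one at each zero of $f$ and rises by one at each
pole. Zeros and poles are always counted with multiplicity.

We call a compact interval \emph{marked} if it contains a finite set of marked
points, including its end points, such that $f$ has one and the same finite
positive value at all of them, and at most two zeros and poles in total between
any two consecutive ones.

\begin{lemma}\label{lem:max}
  If $\xi\ge0$ outside finitely many disjoint marked intervals and $\xi>0$
  somewhere, then $\xi\ge0$ everywhere.
\end{lemma}

\begin{proof}
Call a point a \emph{descent} if $\xi$ passes there from a non-negative to a
negative value, and an \emph{ascent} in the opposite case. All these points lie
in the marked intervals, and each interval contains equally many of both kinds.
Let $d$ be the total number of descents.

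We claim that $g$ takes every value in the strip
$\Sigma=\{-\pi<\im\zeta<0\}$ exactly $d$ times in $\UH$. As we approach a point
of $\R\cup\{\infty\}$, either $\im g$ tends to a multiple of $\pi$ or
$|\re g|\to\infty$. So $g:g^{-1}(\Sigma)\to\Sigma$ is proper, and the number of
preimages is constant. As $\re\zeta\to-\infty$, the preimages of $\zeta$
approach zeros of $f$. Near a zero, $g$ is a constant plus a multiple of the
logarithm of a real local coordinate. Hence there is exactly one preimage near
each descent and none near any other zero. This includes a possible zero at
$\infty$, since $\xi(\pm\infty)\ge0$. The claim follows.

Let $\tau\in\R$ be such that $e^\tau$ is neither a critical value of $f$ nor
its value at a marked point. Consider a marked interval with value $v$. At
marked points $\xi$ is even, and between two consecutive ones it makes at most
two unit steps. A step from $0$ to $-1$ must therefore be the first of two, and
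a step from $-1$ to $0$ the second. So each descent is preceded by an interval
on which $\xi=0$ and $f$ goes from $v$ to $0$. Each ascent is followed by an
interval on which $\xi=0$ and $f$ goes from $+\infty$ to $v$. We use the
descents if $e^\tau<v$ and the ascents if $e^\tau>v$. In total we find $d$
distinct real points with $g=\tau$ and $g'<0$.

For small $\varepsilon>0$, each of these points has a solution of
$g=\tau-\Iu\varepsilon$ near it in $\UH$. A solution of $g=\tau$ in $\UH$ would
produce one more, contrary to the claim. Thus the open set $g(\UH)$ contains at
most finitely many real numbers, and hence none. It is connected and contains a
point with positive imaginary part. Therefore $\im g>0$ on $\UH$, and
$\xi\ge0$.
\end{proof}

\subsection{Approximation of the concentration by rational functions}
\label{app:rat}

Fix an admissible $\nu$ and an index $k$. Let $T\in l_0+\half+\Z$ tend to
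infinity. Choose integers $s=s(T)$ with $s\equiv\|k\|\pmod2$ and $s/T\to1-c$,
and put
\[
  \hat I_0=\{l_0+1,\dots,T-\half\},\qquad k_0=\half(s-\|k\|).
\]
We call the sets $\pm\hat I_0,\dots,\pm\hat I_r$ \emph{strings}. For odd $n$
the string $\hat I_r=-\hat I_r$ is counted once. An \emph{edge} is the open
interval between two consecutive points of one string. The convex hulls of the
strings are disjoint, and the components of their complement in $\R$ are the
\emph{gaps}. Note that $(l_0,l_0+1)$ is a gap. Finally, let
\[
  \gamma(y)=\frac{\Gamma(y+\half+\delta_r)}{\Gamma(y+\half-\delta_r)}
  \quad(n\text{ even}),\qquad \gamma(y)=1\quad(n\text{ odd}).
\]
For even $n$ we have $2\delta_r\in\Z$. So $\gamma$ is rational, has parity
$(-1)^{2\delta_r}$, and has all its zeros and poles in the gap around $0$.

\begin{lemma}\label{lem:rat}
  For large $T$ there is a real rational function $R$ with the following
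  properties.
  \begin{enumerate}
    \item[(i)] $R(l_0+1)=1$, and $R(l_0)\to\omega_{\nu,k}$ as $T\to\infty$.
    \item[(ii)] $R$ is even or odd, with a parity that depends only on $n$ and
      $\mu$. All zeros and poles of $\gamma R$ lie in edges.
    \item[(iii)] Certain points of the strings, including the end points and at
      least one of any two neighbours, are called \emph{regular}. On the
      regular points of each string, $(-1)^{y-l_0}R(y)$ is a non-zero constant.
      An edge with two regular ends contains exactly one zero or pole of $R$,
      and the other edges contain none.
    \item[(iv)] In the hull of each string $\pm\hat I_i$, the number of zeros
      minus the number of poles is $2k_i-(\#\hat I_i-1)$. If $k_i=0$, all
      points of the string are regular and every edge contains a pole.
  \end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: a finite problem.} Put
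\[
  \theta=\frac n2+\sum_{j=1}^{r'}(M_j-\delta_j),\qquad
  c_T=1-\frac{\theta+s+1}T,\qquad
  \alpha_T(t)=\alpha(t)\sqrt{1-t^2/T^2}.
\]
From now on $I_1=\hat I_1\cup\hat I_0$ ends at $T-\half$, and $\sX_i$, $\sH_i$
are formed with $\alpha_T$ and $c_T$ in place of $\alpha$ and $c$. Let
$x_T=\sum_iD_i^{-1}\sX_i$ and $\cJ_T(z)=\sum_i\pi_i(z)\sH_i$. Let $E_T$ be the
spectral projection of $x_T$ for $(c_T,\infty)$.

The matrix $\sH_1$ still decouples between $\hat I_1$ and $\hat I_0$, and the
proof in~\ref{app:sep} applies unchanged. It gives a normalized joint
eigenvector $\psi_T=\prod_iq_i(l_i)$ of index $k$, supported on $l_1\le l_0$,
with some eigenvalue $p(z)$. The index is characterized by the position of $0$
in the spectra of the $\sH_i[p]$, and this is preserved in the limit. So, with
suitable signs, $\psi_T\to\psi_{\nu,k}$.

In the basis $e_l$, the operator $x_T$ is given by~\eqref{eq:GT} with
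$\alpha_T$. Extended by zero, these operators are uniformly bounded and
converge strongly to $x$. Since $c_T\to c$ and $c$ is not an eigenvalue of $x$,
their spectral projections for $(c_T,\infty)$ converge strongly to
multiplication by the indicator of $C$~\cite[Thm.~VIII.24]{RS}. Hence
\begin{equation}\label{eq:limit}
  \eta_T:=\langle E_T\psi_T,\psi_T\rangle\longrightarrow\eta_{\nu,k}\in(0,1).
\end{equation}

\emph{Step 2: action on polynomials.} Define
\[
  a(t)=\Bigl(1-\frac tT\Bigr)\prod_{j=1}^{r'}(t+M_j)(t-\delta_j)\times
  \begin{cases}
    1/\bigl(t(2t-1)\bigr)&\text{if $n$ is even,}\\ 1/2&\text{if $n$ is odd.}
  \end{cases}
\]
Then $a(t)a(-t)=\alpha_T(t)^2$, and $a$ has the sign $\epsilon_i$ midway
between consecutive points of $I_i$. Moreover, $a(\half+y)=0$ at the top point
of each $I_i$ and $a(\half-y)=0$ at its bottom point. Choose $w>0$ on each
$I_i$ with $w(y+1)/w(y)=|a(y+\half)|/\alpha_T(y+\half)$. Then
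$\sX_i(wQ)=w\,\cX Q$ on $I_i$, where
\[
  \cX Q(y)=a(\half+y)Q(y+1)+a(\half-y)Q(y-1)
  +\frac{\epsilon_rb}{y^2-\frac14}\,Q(y)
\]
is the same operator for all $i$. Likewise $\sH_i(wQ)=w\,\cH Q$, where
$\cH=\half\{\cX,y^2-\kappa\}-c_Ty^{2r}$.

For odd $n$, the operator $\cX$ preserves both the even and the odd
polynomials. For even $n$ it preserves the even ones. Indeed, $\cX Q$ is then
an even function, so it has no simple pole at $0$. At $y=-\half$ the residues
of the first and third terms are $\epsilon_rb\,Q(\half)$ and
$-\epsilon_rb\,Q(\half)$, and they cancel. In what follows, degrees $m$ are
even when $n$ is even. From
$a(\half+y)=-(y^{2r-1}+(\theta-T)y^{2r-2}+\cdots)/(2T)$ we get
\begin{equation}\label{eq:lead}
  \cX y^m=\Bigl(1-\frac{\theta+m}T\Bigr)y^{m+2r-2}+\cdots,\qquad
  \cH y^m=\frac{s-m}T\,y^{m+2r}+\cdots .
\end{equation}

\emph{Step 3: spectral subspaces.} Let $\cP_m$ be the space of symmetric
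polynomials in $l_1,\dots,l_r$ with degree at most $m$ and parity $(-1)^m$ in
each variable. Let $F_m$ be the space of functions $P(l)\prod_iw(l_i)$ on
$I_1\times\dots\times I_r$ with $P\in\cP_m$. Write $\cX_i$, $\cH_i$ for
$\cX$, $\cH$ acting in $l_i$.

For $P\in\cP_m$, both $\sum_iD_i^{-1}\cX_iP$ and $\sum_i\pi_i(z)\cH_iP$ are
symmetric polynomials. This is because their products with $V$ are
antisymmetric polynomials of one parity in all variables, and so are divisible
by $V$. We read off their degrees by letting $l_1\to\infty$. Then $D_1^{-1}$
and $\pi_1(z)$ are of order $l_1^{2-2r}$, while $D_i^{-1}=O(l_1^{-2})$ and
$\pi_i(z)=O(1)$ for $i\ge2$. Hence~\eqref{eq:lead} gives
\begin{equation}\label{eq:flag}
  \Bigl(x_T-1+\frac{\theta+m}T\Bigr)F_m\subset F_{m-2},\qquad
  \cJ_T(z)F_s\subset F_s .
\end{equation}

Let $\cW$ be the space of all functions if $n$ is even, and the space of
functions of parity $(-1)^{k_r}$ in $l_r$ if $n$ is odd. It contains $\psi_T$,
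since for odd $n$ the matrix $\sH_r[p]$ commutes with $l_r\mapsto-l_r$.
Symmetric polynomials in the $l_i^2$ separate the points $l$ up to the sign of
$l_r$. So $\cW$ is the union of the $F_m$ with $m\equiv s\pmod 2$. As $x_T$ is
symmetric, it equals $1-(\theta+m)/T$ on $F_m\ominus F_{m-2}$. Thus
$E_T\cW=F_s$. By~\eqref{eq:flag} and symmetry, $\cJ_T(z)$ commutes with $E_T$
on $\cW$.

Now replace $w$ by $w^-(y)=(-1)^{y-l_0}\gamma(y)w(y)$. This replaces $\cX$ by
$-\cX^-$. Here $\cX^-$, and the corresponding constant $\theta^-$, arise by
changing the sign of $\delta_r$ (and so of $b$) if $n$ is even, and are equal
to $\cX$ and $\theta$ if $n$ is odd. The resulting spaces $F_m^-$, for $m$ of
one parity, again exhaust $\cW$, and $x_T=-1+(\theta^-+m)/T$ on
$F^-_m\ominus F^-_{m-2}$. On $(1-E_T)\cW$ we have $x_T\le1-(\theta+s+2)/T$. So
this space lies in some $F_m^-$ with $m\le N-s$, where
\[
  N=2T-\theta-\theta^--2 .
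\]
Adding up the lengths of the strings shows that $N$ is the total number of
edges.

\emph{Step 4: two polynomials.} The function $E_T\psi_T$ is a joint eigenvector
with the same eigenvalue $p$. By Lemma~\ref{lem:st} it equals
$\tilde q(l_1)\prod_{i\ge2}q_i(l_i)$, where $\tilde q$ is annihilated by
$\sH_1-p(l_1^2)$. On $\hat I_1$ it is a multiple of $q_1$, namely $\eta_Tq_1$.
Let $q_0$ be its restriction to $\hat I_0$. We freeze $l_2,\dots,l_r$ at points
where the $q_i$ do not vanish. Step~3 then gives even or odd polynomials
$Q^\pm$ with $\deg Q^+\le s$, $\deg Q^-\le N-s$ and
\begin{equation}\label{eq:Q}
  (wQ^+,\ w^-Q^-)=\begin{cases}
    (\eta_Tq_1,\ (1-\eta_T)q_1)&\text{on }\hat I_1,\\
    (q_0,\ -q_0)&\text{on }\hat I_0.
  \end{cases}
\end{equation}
By~\eqref{eq:limit}, neither polynomial is zero for large $T$.

The polynomial $(\cH-p(y^2))Q^+$ vanishes at the $2T-O(1)$ points of
$\pm I_1$, and its degree is at most $(1-c)T+o(T)$. So it is zero for large
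$T$. The same argument applies to $Q^-$, with $1+c$ in place of $1-c$. It
follows that on every $\hat I_i$, $0\le i\le r$, both $wQ^+$ and $w^-Q^-$ solve
the three-term recurrence of that string. Its off-diagonal coefficients are
non-zero. Its solutions are therefore proportional to each other, and a
non-zero one vanishes neither at an end point nor at two neighbouring points.

\emph{Step 5: counting zeros.} We claim that $Q^+Q^-$ has at least as many
zeros in the hull of each string as the string has edges. If one factor
vanishes on the whole string, there are strictly more. Otherwise call a point
regular if $Q^+\ne0$ there. Since $w^-/w$ alternates in sign, exactly one of
$Q^+$, $Q^-$ changes sign across an edge with two regular ends. At a
non-regular point both vanish, which accounts for the two adjacent edges. The
mirrored strings are covered by parity. This proves the claim.

Since $\deg Q^+Q^-\le N$, equality holds throughout. Thus $\deg Q^+=s$,
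$\deg Q^-=N-s$, neither factor vanishes on a whole string, and the zeros just
listed are simple and are the only ones. Put
\[
  R=\frac{Q^+}{\gamma\,Q^-}.
\]
The common zeros cancel, and $(-1)^{y-l_0}R=wQ^+/(w^-Q^-)$ at the regular
points of $\hat I_i$. This gives~(iii). The parity of $R$ is $(-1)^{2\delta_r}$
for even $n$ and $(-1)^N=(-1)^{2\delta_{r-1}-1}$ for odd $n$, which gives~(ii).
By~\eqref{eq:Q}, $R(l_0+1)=1$ and $R(l_0)=\eta_T/(1-\eta_T)$, which gives~(i).

For $i\ge1$, the sequence $q_i$ changes sign across each of its zeros. Hence
$Q^+$ has exactly $k_i$ zeros in the hull of each string $\pm\hat I_i$, and
$\|k\|$ in all these hulls together. It therefore has $k_0$ zeros in the hull
of each of $\pm\hat I_0$. The remaining zeros belong to $Q^-$, and (iv)
follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:order}}\label{app:order}

\begin{proof}
\emph{The eigenvalues of $\cJ_1$.} Let $k$, $k'$ be as in~(a), and put
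$p=p_{\nu,k}$, $p'=p_{\nu,k'}$. For each $i$ there is an $l_i\in\hat I_i$ with
$\epsilon_i(p'-p)(l_i^2)\ge0$. Otherwise $\sH_i[p']>\sH_i[p]$, and the
$(k_i'+1)$st eigenvalue of $\sH_i[p']$ would be positive. These $r$ values are
not all zero, because $p\ne p'$. By Lagrange interpolation, the coefficient of
$z^{r-1}$ in $p'-p$ is
\[
  \chi_{\nu,k'}-\chi_{\nu,k}=\sum_i\frac{(p'-p)(l_i^2)}{D_i(l)}>0 .
\]

\emph{A comparison of two concentrations.} Let $R$, $R'$ be given by
Lemma~\ref{lem:rat} for $(\nu,k)$ and $(\nu',k')$, with the same $T$ and with
degrees $s$, $s'$. The function $f=R'/R$ is even and positive on $[l_0,l_0+1]$.
Define $\xi$ as in~\ref{app:max}, with $\xi=0$ on that interval. Since $f$ is
even, $\xi(y)+\xi(-y)$ is a constant $2\Delta$. Thus $\xi=2\Delta$ on the
mirrored gap $(-l_0-1,-l_0)$. We have
\[
  \log\frac{f(l_0+1)}{f(l_0)}
  =\int_\R\frac{\xi(y)\,dy}{(y-l_0)(y-l_0-1)},
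\]
as one checks for each linear factor of $f$. For $y>0$ outside $[l_0,l_0+1]$,
the kernel is larger at $y$ than at $-y$, where it is positive. If $\xi\ge0$,
it follows that
\[
  \log\frac{R(l_0)}{R'(l_0)}
  \ge\int_0^\infty\frac{2\Delta\,dy}{(y+l_0)(y+l_0+1)}
  =2\Delta\log\frac{l_0+1}{l_0}=\Delta\log\varrho .
\]
In our applications $\Delta$ does not depend on $T$. Letting $T\to\infty$, we
conclude:
\begin{equation}\label{eq:compare}
  \text{if $\xi\ge0$ for all large $T$, then}\quad
  \omega_{\nu,k}\ge\varrho^\Delta\,\omega_{\nu',k'} .
\end{equation}

To apply Lemma~\ref{lem:max} we need marked intervals. Consider a string of
$R'$ that is contained in a string of $R$. Suppose that its end points are
regular for both functions and that $\xi$ is even at one of them. Mark its
points that are regular for both. By Lemma~\ref{lem:rat}(iii), $f$ has a single
positive value at these points. If two consecutive marked points are
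neighbours, the edge between them contains at most two zeros and poles of $f$.
If they are not, the first and the last edge between them contain at most one
each. Any other edge between them has one end that is not regular for $R$ and
one that is not regular for $R'$, so it contains none. The hull of the string
is therefore a marked interval.

\emph{Part (a).} Let $\nu'=\nu$, and choose $|s-s'|\le1$. The strings coincide,
and $\gamma$ cancels in $f$. By Lemma~\ref{lem:rat}(iv), crossing the hull of
$\pm\hat I_i$ from right to left raises $\xi$ by $2(k_i'-k_i)$. So $\xi$ is
even on all gaps and non-negative on those between $-l_0-1$ and $l_0+1$, and
\[
  \Delta=\|k'\|-\|k\|\ge1 .
\]
Since $2(k_0'-k_0)=s'-s-\Delta$, the values of $\xi$ on the two unbounded gaps
are $\Delta\pm(s-s')\ge0$. The hulls of all strings are marked, so
Lemma~\ref{lem:max} gives $\xi\ge0$. Now~\eqref{eq:compare} proves~(a).

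\emph{Part (b).} Moving one entry of an admissible weight one unit towards the
corresponding entry of $\mu$ preserves every relation $\lambda\succ\nu$ with
$\lambda\succ\mu$. So it gives an admissible weight again. In view of~(a), it
is therefore enough to prove
\begin{equation}\label{eq:step}
  \omega_{\nu,0}\ge\varrho\,\omega_{\nu',0}
\end{equation}
when $\nu$, $\nu'$ are admissible and $\nu'$ arises from $\nu$ by moving one
entry one unit away from that of $\mu$. Take $k=k'=0$ and $s=s'$, so that
$k_0=k_0'$. Exactly one parameter changes: either some $M_j$ increases by one,
or some $\delta_j$ decreases by one.

Suppose first that $n$ is even and $\delta_r$ decreases. The strings then
coincide, and $\xi$ has equal values at the two ends of each. The only zeros or
poles of $f$ in the gaps are the two zeros of the quotient of the two
$\gamma$-factors, which is $y^2-(\delta_r-\half)^2$. They lie in the gap around
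$0$. So $\xi\ge0$ on all gaps, with the value $0$ at the ends of the positive
strings and $2$ at the ends of the negative ones. All hulls are marked, and
$\Delta=1$.

In all other cases $\gamma$ is unchanged, and the strings of $\nu'$ arise from
those of $\nu$ by removing one end edge $e\subset(0,\infty)$ and its mirror
image $-e$. By Lemma~\ref{lem:rat}(iv), $f$ has a single zero and no pole in
each of $\pm e$. In every other edge of $\pm\hat I_1,\dots,\pm\hat I_r$ it has
one zero and one pole, which may cancel. Also, $\xi$ has equal values at the
two ends of each of $\pm\hat I_0$. Hence, on the gaps of $\nu$ and at the
points of $\pm\hat I_1,\dots,\pm\hat I_r$, the value of $\xi$ is $0$ to the
right of $e$, $1$ between $-e$ and $e$, and $2$ to the left of $-e$. In
particular $\Delta=1$. Inside an edge between $-e$ and $e$, the value of $\xi$
differs from $1$ by at most one, so $\xi\ge0$ on the convex hull of $-e$ and
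$e$. The strings of $\nu'$ to the right of $e$ and to the left of $-e$ have
marked hulls.

In both cases Lemma~\ref{lem:max} gives $\xi\ge0$, and~\eqref{eq:compare}
gives~\eqref{eq:step}. Since $\varrho>1$, we obtain
$\eta_{\mu,0}>\eta_{\nu,k}$ whenever $(\nu,k)\ne(\mu,0)$. The top eigenspace of
$\cK$ is therefore the copy of $W_\mu$ given by $\psi_{\mu,0}$. By~(a),
$\chi_{\mu,0}$ is the smallest of the $\chi_{\mu,k}$.
\end{proof}

\end{document}
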